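\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title[Discrete-type approximations for optimal stopping: a short proof]
{Discrete-type approximations for non-Markovian optimal stopping problems: a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Le\~ao, Ohashi and Russo that Snell envelopes computed on a random walk skeleton of Brownian motion converge, uniformly in time, to the Snell envelope of the limiting reward. One stopping rule compares the discrete value process with an arbitrary step approximation of the continuous one, and Doob's inequality does the rest. Neither disintegration of measures nor weak convergence of filtrations is needed. An example shows that an identity used in the original proof fails, so the present argument also closes a gap.
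\end{abstract}

\maketitle

\section{Introduction}

Optimal stopping asks when to collect a random reward $Z$ so that its expectation is as large as possible. On a finite horizon $[0,T]$, with information given by a filtration $\mathbb{F}=(\F_t)$, the answer is encoded in the Snell envelope
\begin{equation}\label{snell}
S(t):=\esssup_{t\le\tau\le T}\E\big[Z(\tau)\,|\,\F_t\big],\quad 0\le t\le T,
\end{equation}
where $\tau$ runs over $\mathbb{F}$-stopping times. See \cite{elkaroui} and \cite[Appendix D]{karatzas} for the general theory.

A numerical scheme for (\ref{snell}) changes the filtration as well as the reward, and stability under such changes has a long history. Aldous \cite{aldous} and Lamberton and Pag\`es \cite{lamberton} obtained convergence of optimal values from forms of extended weak convergence. Coquet and Toldo \cite{toldo} used compactness of randomized stopping times to treat filtrations which are contained in the limiting one or converge weakly to it. A recent approach through adapted Wasserstein distances is given in \cite{bartl}. These results concern the number $S(0)$. For the whole process, Mulinacci and Pratelli \cite{mulinacci} proved convergence in the Meyer--Zheng topology, which is weaker than uniform convergence.

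Le\~ao, Ohashi and Russo \cite{LOR} consider an arbitrary continuous reward in the Brownian filtration. Following \cite{LO,LOS}, they observe each coordinate of the Brownian motion only when it has moved by $\epsilon_k$. This gives a finite dynamic program, which is solved by simulation in \cite{partII}. Their main result \cite[Theorem 3.1]{LOR} says that the resulting value processes $S^k$ satisfy $\E\sup_{t\le T}|S^k(t)-S(t)|\to0$. Their proof has two parts. The first is the convergence of the projections of $S$ on the skeleton \cite[Lemma 3.1]{LOS}, which relies on weak convergence of filtrations \cite{coquet} and on large deviations. The second is a lifting identity \cite[Proposition 3.1]{LOR}, argued by disintegration, according to which Brownian stopping times do no better than skeleton stopping times on a discretized reward. This identity fails in general (Example \ref{example}). We know of no other proof of the theorem.

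Our aim is to prove the theorem, in every dimension, without either part. The idea is the following. Since $S$ is continuous, some process $W$ which depends only on the skeleton is uniformly close to it. An observer of the skeleton can stop as soon as $W$ is within $\delta$ of the discretized reward. Unless the approximation errors exceed $\delta$, the envelope $S$ has not touched $Z$ before that time. So $S$ has behaved as a martingale, and the observer has lost almost nothing. This works from all starting times at once, with the loss bounded by the conditional expectations of one random variable (Proposition \ref{comparison}). Doob's inequality then gives uniform convergence.

The ingredients are familiar. The rule imitates the classical $\epsilon$-optimal stopping times of the general theory \cite{elkaroui}, and it is analysed by the usual verification argument. Lemma \ref{mesh} is a variant of \cite[Lemma 2.2]{khoshnevisan}, and Lemma \ref{approx} is an easier substitute for \cite[Lemma 3.1]{LOS}. Both are proved here. The simplification comes from applying the rule to an approximation of $S$ in the smaller filtration, so that no Brownian stopping time ever has to be converted into a skeleton one. Apart from basic facts on martingales and Brownian motion, we quote only backward induction and the classical decomposition (\ref{decomp}) of $S$.

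Section \ref{prelim} recalls the skeleton. Section \ref{results} contains the two lemmas and states the results. Section \ref{proofs} proves Proposition \ref{comparison} and Theorem \ref{main}. Section \ref{examples}, which is not needed for the proofs, discusses the lifting identity and an error bound derived from it in \cite{LOR}.

\section{Preliminaries}\label{prelim}

Let $B=(B^1,\ldots,B^d)$ be a standard Brownian motion with augmented natural filtration $\mathbb{F}$. Fix $0<T<\infty$ and positive numbers $\epsilon_k\to0$. For $1\le j\le d$, put $T^{k,j}_0:=0$ and
$$
T^{k,j}_n:=\inf\big\{t>T^{k,j}_{n-1};\ |B^j(t)-B^j(T^{k,j}_{n-1})|=\epsilon_k\big\},\quad n\ge1.
$$
Define $A^k=(A^{k,1},\ldots,A^{k,d})$ by $A^{k,j}(t):=B^j(T^{k,j}_n)$ for $T^{k,j}_n\le t<T^{k,j}_{n+1}$. Then
\begin{equation}\label{close}
\sup_{t\ge0}|A^{k,j}(t)-B^j(t)|\le\epsilon_k.
\end{equation}
Let $T^k_0:=0$, and let $T^k_1<T^k_2<\cdots$ be the jump times of $A^k$. These times and the walks $A^k$ form the \emph{skeleton} $\mathscr{D}$. The augmented natural filtration $\mathbb{F}^k=(\F^k_t)$ of $A^k$ is contained in $\mathbb{F}$. Hence
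$$
\G^k_n:=\F^k_{T^k_n}\subset\F_{T^k_n},\quad n\ge0,
$$
and $\G^k_0$ is trivial.

A process given on $[0,T]$ is always extended to $[0,\infty)$ by its value at $T$, and we write $\|X\|_\infty:=\sup_{t\ge0}|X(t)|$. The space $\mathbf{B}^p$ consists of the c\`adl\`ag $\mathbb{F}$-adapted processes on $[0,T]$ with $\|X\|_\infty\in L^p$. The next definition is that of \cite{LOR}.

\begin{definition}\label{ids}
The pair $\big((X^k)_{k\ge1},\mathscr{D}\big)$ is an \textbf{imbedded discrete structure} for $X\in\mathbf{B}^p$, $p\ge 1$, if each $X^k$ is an $\mathbb{F}^k$-adapted process on $[0,T]$ which is constant on the intervals $[T^k_n,T^k_{n+1})$, the sum $[X^k,X^k](T)$ of its squared jumps is integrable, and
\begin{equation}\label{conv}
\lim_{k\to\infty}\E\sup_{0\le t\le T}|X^k(t)-X(t)|^p=0.
\end{equation}
\end{definition}

\section{The imbedded structure for $S$ and near optimal stopping times}\label{results}

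We make one assumption on the reward.

\medskip
\noindent\textbf{(A)} $Z$ is continuous and belongs to $\mathbf{B}^2$.
\medskip

\noindent This is weaker than (A1--A2) in \cite{LOR}, where $Z$ and $S$ belong to every $\mathbf{B}^p$. Under \textbf{(A)}, it is classical that $S$ has a continuous version in $\mathbf{B}^2$ with $S\ge Z$, $S(T)=Z(T)$ and
\begin{equation}\label{decomp}
S=M-K,\qquad\int_0^T\big(S(t)-Z(t)\big)\,dK(t)=0.
\end{equation}
Here $M$ is a continuous square-integrable $\mathbb{F}$-martingale, and $K$ is continuous, adapted and nondecreasing, with $K(0)=0$ and $K(T)\in L^2$. See \cite[Propositions 2.3 and 5.1]{EKPPQ} with zero driver, or \cite[Appendix D]{karatzas}.

The scheme has $e=e(k,T):=d\lceil\epsilon_k^{-2}T\rceil$ steps. Let $h_k$ be the length of the longest of the intervals into which the points $T^k_1,\ldots,T^k_e$ cut $[0,T]$.

\begin{lemma}\label{mesh}
$h_k\to0$ in probability.
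\end{lemma}

\begin{proof}
Let $m=\lceil\epsilon_k^{-2}T\rceil$ and $R_k=\max_{j\le d}\max_{n\le m}|T^{k,j}_n-n\epsilon_k^2|$. By the strong Markov property and scaling, the increments of $(T^{k,j}_n)_{n\ge0}$ are i.i.d., with mean $\epsilon_k^2$ and variance $c\epsilon_k^4$ for a finite constant $c$. Doob's inequality gives $\E R_k^2\le4cdm\epsilon_k^4\to0$.

For each path, choose $j$ which minimizes $T^{k,j}_m$. Up to that time $A^k$ jumps at most $dm=e$ times, so $T^{k,j}_0,\ldots,T^{k,j}_m$ are among $T^k_0,\ldots,T^k_e$. Their spacings are at most $\epsilon_k^2+2R_k$, and the last of them is at least $T-R_k$. Hence $h_k\le\epsilon_k^2+2R_k$.
\end{proof}

A \emph{skeleton sequence} of level $k$ is a list $W=(W_n)_{0\le n\le e}$ of integrable random variables such that $W_n$ is $\G^k_n$-measurable. We identify it with the $\mathbb{F}^k$-adapted step process
$$
W(t):=W_n\ \text{ for } T^k_n\le t<T^k_{n+1},\ n<e,\qquad W(t):=W_e\ \text{ for } t\ge T^k_e.
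$$
Write $w_X(h):=\sup_{|t-s|\le h}|X(t)-X(s)|$ for the modulus of continuity of a process $X$.

\begin{lemma}\label{approx}
For every continuous $X\in\mathbf{B}^2$, there are skeleton sequences $W^k$ of level $k$ such that $\|W^k-X\|_\infty\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Fix $r\ge1$. Put $t_i=iT/r$ and $\xi^k_i=\E[X(t_i)\,|\,\F^k_{t_i}]$ for $0\le i\le r$, and put $t_{r+1}=\infty$. The variables $f(B(s_1),\ldots,B(s_\ell))$, with $f$ bounded and Lipschitz and $s_1,\ldots,s_\ell\le t_i$, are dense in $L^2(\F_{t_i})$. By (\ref{close}), each of them is within $O(\epsilon_k)$ of the $\F^k_{t_i}$-measurable variable $f(A^k(s_1),\ldots,A^k(s_\ell))$. Since $\xi^k_i$ is the best $\F^k_{t_i}$-measurable approximation of $X(t_i)$ in $L^2$, it follows that $\xi^k_i\to X(t_i)$ in $L^2$.

Set $W^{k,r}_n:=\xi^k_i$ on $\{t_i\le T^k_n<t_{i+1}\}$. This is a skeleton sequence. For any $t\ge 0$, we have $W^{k,r}(t)=\xi^k_i$ for an index $i$ with $0\le t\wedge T-t_i\le h_k+T/r$. Therefore
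$$
\|W^{k,r}-X\|_\infty\le\sum_{i=0}^r|\xi^k_i-X(t_i)|+w_X(h_k+T/r).
$$
By Lemma \ref{mesh} and dominated convergence, the right-hand side tends in $L^2$ to $w_X(T/r)$ as $k\to\infty$, and $w_X(T/r)\to0$ in $L^2$ as $r\to\infty$. Take $W^k=W^{k,r_k}$ with $r_k\to\infty$ slowly enough.
\end{proof}

Now let $\big((Z^k)_{k\ge1},\mathscr{D}\big)$ be an imbedded discrete structure for $Z$. Let $J^k_n$ be the set of $(\G^k_i)$-stopping times with values in $\{n,\ldots,e\}$. The times $T^k_\nu$, $\nu\in J^k_n$, are exactly the $\mathbb{F}^k$-stopping times with values in $\{T^k_n,\ldots,T^k_e\}$. In particular, they are $\mathbb{F}$-stopping times. The discrete reward and the value process of \cite{LOR} are the skeleton sequences
\begin{equation}\label{value}
Y^k_n:=Z^k(T^k_n\wedge T),\qquad S^k_n:=\esssup_{\nu\in J^k_n}\E\big[Y^k_\nu\,|\,\G^k_n\big],\quad 0\le n\le e.
\end{equation}

The next estimate says that if \emph{any} skeleton sequence is close to $S$, then so is $S^k$. It is proved in Section \ref{proofs}.

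\begin{proposition}\label{comparison}
Let $W$ be a skeleton sequence of level $k$, and let
$$
\Delta:=\|Y^k-Z\|_\infty+\|W-S\|_\infty.
$$
Then, for every $\delta>0$ and $0\le n\le e$,
\begin{equation}\label{key}
|S^k_n-W_n|\le\E\big[\delta+3\Delta+K(T)\one_{\{\Delta>\delta\}}\,\big|\,\G^k_n\big]\quad a.s.
\end{equation}
\end{proposition}

We apply it to the sequences $W^k$ given by Lemma \ref{approx} for $X=S$, and write $\Delta_k$ for the corresponding $\Delta$. Since $\|Y^k-Z\|_\infty\le\|Z^k-Z\|_\infty+w_Z(h_k)$, the two lemmas show that
\begin{equation}\label{small}
\Delta_k\to0\quad\text{in }L^{p\wedge2},
\end{equation}
where $p\ge1$ is the exponent for which $(Z^k)$ satisfies (\ref{conv}).

\subsection{Convergence and $\epsilon$-optimal stopping times}

The first theorem contains \cite[Theorem 3.1]{LOR}. Its proof is also in Section \ref{proofs}.

\begin{theorem}\label{main}
Assume \textbf{(A)}, and let $\big((Z^k)_{k\ge1},\mathscr{D}\big)$ be an imbedded discrete structure for $Z$ with exponent $p>1$. Then $\big((S^k)_{k\ge1},\mathscr{D}\big)$ is an imbedded discrete structure for $S$ with exponent $p\wedge2$. In particular,
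$$
\lim_{k\to\infty}\E\sup_{0\le t\le T}|S^k(t)-S(t)|=0.
$$
Moreover, for each $k$, $S^k$ is the only skeleton sequence $X$ which solves the variational inequality
\begin{equation}\label{vi}
\begin{gathered}
\max\Big\{\epsilon_k^{-2}\,\E\big[X_{n+1}-X_n\,|\,\G^k_n\big];\ Z^k(T^k_n\wedge T)-X_n\Big\}=0,\quad 0\le n<e,\\
X_e=Z^k(T^k_e\wedge T).
\end{gathered}
\end{equation}
\end{theorem}

The system (\ref{vi}) involves a pure jump process only through its values at $T^k_0,\ldots,T^k_e$. Uniqueness therefore refers to processes stopped at $T^k_e$, as $S^k$ is by its definition in \cite{LOR}.

The asymptotic assertions of \cite[Theorem 3.2]{LOR} follow from the same estimate. Let $V^k_0:=S^k_0$ and $\tau^k:=\min\{n;\ S^k_n=Y^k_n\}$.

\begin{theorem}\label{near}
Assume \textbf{(A)}, and let $\big((Z^k)_{k\ge1},\mathscr{D}\big)$ be an imbedded discrete structure for $Z$ with exponent $p\ge1$. Then $V^k_0\to S(0)$. For every $\epsilon>0$, the $\mathbb{F}$-stopping time $T^k_{\tau^k}\wedge T$ is $\epsilon$-optimal for $Z$ when $k$ is large enough.
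\end{theorem}

\begin{proof}
Taking $n=0$ in (\ref{key}) gives
$$
|V^k_0-S(0)|\le\delta+4\E\Delta_k+\E\big[K(T)\one_{\{\Delta_k>\delta\}}\big].
$$
Let $k\to\infty$, using (\ref{small}), and then let $\delta\downarrow0$. Since $\tau^k$ is optimal in the discrete problem, we also have $\E Z(T^k_{\tau^k}\wedge T)\ge\E Y^k_{\tau^k}-\E\Delta_k=V^k_0-\E\Delta_k\to S(0)$.
\end{proof}

\section{Proofs of Proposition \ref{comparison} and Theorem \ref{main}}\label{proofs}

\begin{proof}[Proof of Proposition \ref{comparison}]
We drop the index $k$ from $T^k_n$, $\G^k_n$ and $Y^k$. Let $\nu\in J^k_n$. Optional sampling and the inclusion $\G_n\subset\F_{T_n}$ give $\E[M(T_\nu)-M(T_n)\,|\,\G_n]=0$. Hence, by (\ref{decomp}),
\begin{equation}\label{identity}
W_n-\E[Y_\nu\,|\,\G_n]
=\E\Big[\big(W_n-S(T_n)\big)+\big(S(T_\nu)-Y_\nu\big)+\big(K(T_\nu)-K(T_n)\big)\,\Big|\,\G_n\Big].
\end{equation}
As $S\ge Z$, the first two terms on the right add up to at least $-\Delta$. The third is nonnegative. Since $\nu$ is arbitrary, $S^k_n-W_n\le\E[\Delta\,|\,\G_n]$.

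For the opposite bound, choose
$$
\nu:=\min\{i\ge n;\ W_i-Y_i\le\delta\ \text{ or }\ i=e\}\in J^k_n.
$$
The definition of $\Delta$ gives
\begin{equation}\label{gap}
\big|\big(W(t)-Y(t)\big)-\big(S(t)-Z(t)\big)\big|\le\Delta,\quad t\ge0.
\end{equation}
At $t=T\vee T_e$ we have $S(t)=Z(t)$, so $W_e-Y_e\le\Delta$. Thus $W_\nu-Y_\nu\le\delta+\Delta$ in all cases, and the first two terms in (\ref{identity}) add up to at most $\delta+3\Delta$.

For $T_n\le t<T_\nu$ we have $W(t)-Y(t)>\delta$. On the event $\{\Delta\le\delta\}$, (\ref{gap}) then shows that $S>Z$ throughout $[T_n,T_\nu)$, and (\ref{decomp}) forces $K(T_\nu)=K(T_n)$. So the third term in (\ref{identity}) is at most $K(T)\one_{\{\Delta>\delta\}}$. Since $S^k_n\ge\E[Y_\nu\,|\,\G_n]$, we conclude that $W_n-S^k_n$ is at most the right-hand side of (\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $1<p\le2$. We have $\|S^k-S\|_\infty\le\Delta_k+\max_n|S^k_n-W^k_n|$, and the right-hand side of (\ref{key}) is a martingale in $n$. By Doob's inequality,
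$$
\big\|\,\|S^k-S\|_\infty\big\|_{L^p}\le\|\Delta_k\|_{L^p}+\frac{p}{p-1}\,\big\|\delta+3\Delta_k+K(T)\one_{\{\Delta_k>\delta\}}\big\|_{L^p}.
$$
By (\ref{small}) and $K(T)\in L^2$, the right-hand side tends to $p\delta/(p-1)$ as $k\to\infty$. Letting $\delta\downarrow0$ proves the convergence.

Next we check the condition on the jumps in Definition \ref{ids}. The variable $Y^k_0$ is a constant, and $|Y^k_n-Y^k_0|^2\le n[Z^k,Z^k](T)$ by the Cauchy--Schwarz inequality. So every $Y^k_n$ is in $L^2$, and by (\ref{value}) so is every $S^k_n$. Therefore $[S^k,S^k](T)\le\sum_{n=1}^e(S^k_n-S^k_{n-1})^2$ is integrable.

Finally, the positive factor $\epsilon_k^{-2}$ can be removed from (\ref{vi}), which then reads
$$
X_e=Y^k_e,\qquad X_n=\max\big\{Y^k_n;\ \E[X_{n+1}\,|\,\G^k_n]\big\},\quad 0\le n<e.
$$
This is the backward induction for (\ref{value}), and its only solution is $S^k$.
\end{proof}

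\section{An example on the lifting identity}\label{examples}

At time zero, \cite[Proposition 3.1]{LOR} asserts that $\sup_\tau\E Z^k(\tau\wedge T)$ is the same whether $\tau$ runs over all $\mathbb{F}$-stopping times or only over the $\mathbb{F}^k$-stopping times with values in $\{T^k_n;\,n\ge0\}$. From it, \cite[Theorem 3.2]{LOR} deduces that, for each $k$,
\begin{equation}\label{claimed}
|S(0)-V^k_0|\le\E a_k,\qquad a_k:=\sup_{0\le t\le T}|Z^k(t\wedge T^k_e)-Z(t)|.
\end{equation}
The argument rounds a Brownian stopping time down to the preceding skeleton time, and this need not give a stopping time. In fact both assertions can fail, because an observer of $B$ sees a downward jump of $A^k$ coming.

\begin{example}\label{example}
Let $d=1$, fix $k$, and write $\epsilon=\epsilon_k$ and $T_1=T^k_1$. Take $Z^k(t)=B(T_1)\one_{\{t\ge T_1\}}$. A stopping time with values in the skeleton is either a.s.\ zero or a.s.\ at least $T_1$. By symmetry, its expected reward is $0$ in both cases. In particular, $V^k_0=0$.

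Let $\sigma$ be the time at which $B$ first hits $-\epsilon/2$. Put $\tau=\sigma$ if $\sigma<T_1\wedge T$, and $\tau=T$ otherwise. This is an $\mathbb{F}$-stopping time, and $Z^k(\tau)=\epsilon\one_G$ a.s., where $G=\{T_1<\sigma\wedge T\}$ has positive probability. So the lifting identity fails.

Now consider the bounded continuous reward
$$
Z(t)=\min\Big\{\frac{\epsilon}{2},\ 2B(t\wedge T_1)+\frac{3\epsilon}{2}\Big\}+\one_{\{B(T_1)=\epsilon\}}\min\{(t-T_1)^+,\epsilon\}.
$$
By Lemma \ref{approx}, $Z$ has an imbedded discrete structure, and we may replace its $k$-th term by the process $Z^k$ above. Before $T_1$ we have $|Z|\le\epsilon/2$. From $T_1$ on, $Z=-\epsilon/2$ if $B(T_1)=-\epsilon$, and $\epsilon/2\le Z\le3\epsilon/2$ otherwise. Hence $a_k\le\epsilon/2$. On the other hand, $Z(\tau)\ge\epsilon/2$, with strict inequality on $G$. Thus $S(0)-V^k_0>\epsilon/2$, which contradicts (\ref{claimed}).
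\end{example}

\begin{remark}
The applications of (\ref{claimed}) in \cite[Section 5]{LOR} have $d=1$, and in that case it holds with an extra factor $3$. Indeed, $a_k=\|Y^k-Z\|_\infty$, so $V^k_0\le S(0)+\E a_k$. When $d=1$, the waiting time and the jump of $A^k$ which follow $T^k_n$ are independent of $\F_{T^k_n}$, by the strong Markov property. Hence $(S^k_n)$ is a supermartingale for the filtration $(\F_{T^k_n})$ as well. Given an $\mathbb{F}$-stopping time $\tau\le T$, round it \emph{up} to $\nu=e\wedge\min\{n;\ T^k_n\ge\tau\}$, which is a stopping time of that filtration. Since $Z$ is continuous, the jumps of $Y^k$ are at most $2a_k$ in size, and at most one of them lies in $(\tau,T^k_\nu]$. So $Z(\tau)\le Y^k_\nu+3a_k\le S^k_\nu+3a_k$. Taking expectations gives $S(0)\le V^k_0+3\E a_k$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aldous} {\sc Aldous, D.} (1981). Weak convergence of stochastic processes for processes viewed in the Strasbourg manner. Unpublished manuscript, as described in \cite{toldo}.

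\bibitem{bartl} {\sc Bartl, D., Beiglb\"ock, M., Pammer, G., Schrott, S. and Zhang, X.} (2025). The Wasserstein space of stochastic processes in continuous time. arXiv:2501.14135.

\bibitem{partII} {\sc Bezerra, S. C., Ohashi, A., Russo, F. and de Souza, F.} (2017). Discrete-type approximations for non-Markovian optimal stopping problems: Part II. arXiv:1707.05250.

\bibitem{coquet} {\sc Coquet, F., M\'emin, J. and S{\l}omi\'nski, L.} (2001). On weak convergence of filtrations. \textit{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. \textbf{1755}, 306--328.

\bibitem{toldo} {\sc Coquet, F. and Toldo, S.} (2007). Convergence of values in optimal stopping and convergence of optimal stopping times. \textit{Electron. J. Probab.} \textbf{12}, 207--228.

\bibitem{elkaroui} {\sc El Karoui, N.} (1981). Les aspects probabilistes du contr\^ole stochastique. \textit{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour IX}, Lecture Notes in Math. \textbf{876}, 73--238.

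\bibitem{EKPPQ} {\sc El Karoui, N., Kapoudjian, C., Pardoux, E., Peng, S. and Quenez, M. C.} (1997). Reflected solutions of backward SDE's, and related obstacle problems for PDE's. \textit{Ann. Probab.} \textbf{25}, 2, 702--737.

\bibitem{karatzas} {\sc Karatzas, I. and Shreve, S. E.} \textit{Methods of Mathematical Finance}. Springer, 1998.

\bibitem{khoshnevisan} {\sc Khoshnevisan, D. and Lewis, T. M.} (1999). Stochastic calculus for Brownian motion on a Brownian fracture. \textit{Ann. Appl. Probab.} \textbf{9}, 3, 629--667.

\bibitem{lamberton} {\sc Lamberton, D. and Pag\`es, G.} (1990). Sur l'approximation des r\'eduites. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{26}, 2, 331--355.

\bibitem{LO} {\sc Le\~ao, D. and Ohashi, A.} (2013). Weak approximations for Wiener functionals. \textit{Ann. Appl. Probab.} \textbf{23}, 4, 1660--1691.

\bibitem{LOR} {\sc Le\~ao, D., Ohashi, A. and Russo, F.} (2017). Discrete-type approximations for non-Markovian optimal stopping problems: Part I. arXiv:1707.05234.

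\bibitem{LOS} {\sc Le\~ao, D., Ohashi, A. and Simas, A. B.} (2018). A weak version of path-dependent functional It\^o calculus. \textit{Ann. Probab.} \textbf{46}, 6, 3399--3441.

\bibitem{mulinacci} {\sc Mulinacci, S. and Pratelli, M.} (1998). Functional convergence of Snell envelopes: applications to American options approximations. \textit{Finance Stoch.} \textbf{2}, 311--327.

\end{thebibliography}

\end{document}
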